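\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Delaunay Triangulations of Bounded Spread in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the largest Delaunay triangulation of a point set of spread $\Delta$ in $\R^d$ has $\Delta^{(1/4+o(1))d^2}$ simplices, where Erickson had conjectured $O(\Delta^d)$.
More generally, the worst case for $n=\Delta^s$ points is $n^{d/2-s/4+o(d)}$, and the same holds for convex hulls and regular triangulations.
\end{abstract}


\section{Introduction}

The Delaunay triangulation is a basic tool in mesh generation, interpolation and reconstruction, and its size limits every algorithm that builds it.
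By the Upper Bound Theorem~\cite{McM}, $n$ sites in $\R^d$ span $O(n^{\lceil d/2\rceil})$ Delaunay simplices.
The classical examples that attain this bound place the sites along curves, so that they are very crowded in relation to their diameter.
Crowding is measured by the \emph{spread} $\Delta$, the ratio of the largest to the smallest distance between sites.
Every set has $n=O(\Delta^d)$, and sets with $n=\Theta(\Delta^d)$ are called dense.

Erickson~\cite{E1,E2} asked how the worst case depends on the spread.
He proved that it is $\Theta(\Delta^3)$ in three dimensions, and conjectured the bound $O(\Delta^d)$ in general~\cite{E2}, which would give every dense set a triangulation of linear size.
Better bounds than the Upper Bound Theorem are known in all dimensions for random sites in a ball~\cite{Dwyer} and for uniform samples of a fixed polyhedron~\cite{AAD}.
In those models the sites also cover some region, whereas a bound on the spread is purely a packing condition.
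To our knowledge, the published bounds under this condition leave the exponent of $\Delta$ anywhere between $d$ and about $d^2/2$.

In this paper we find the leading term of this exponent, for every number of sites.
For $n=\Delta^s$ sites of spread $\Delta$, with $0<s\le d$, the largest number of Delaunay simplices lies between
\[ n^{d/2-s/4-1/2} \qquad\mbox{and}\qquad n^{d/2-s/4+O(d^{5/6})}, \]
up to factors that depend only on $d$.
In terms of the spread alone, it lies between $\Delta^{\lfloor d^2/4\rfloor}$ and $\Delta^{d^2/4+O(d^{11/6})}$.
In high dimensions, then, density lowers the worst case from about $n^{d/2}$ to about $n^{d/4}$, and no further.
We do not determine the lower-order terms of the exponent, and the upper bound improves on the Upper Bound Theorem only when $d$ is large.

Most of the work is in the upper bound, whose first step resembles an argument of Canas and Gortler~\cite{CG}.
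To show that the anisotropic Voronoi regions of a net are star-shaped, they subtract the equations of two points that are equidistant from the same pair of sites.
The packing property keeps the main term of the difference large, and the cover property keeps the error small.
We subtract the equations of many sites that are almost equidistant from one Voronoi vertex.
Packing then confines the vertex to the vicinity of a flat of low dimension, where the Upper Bound Theorem has a smaller exponent.
This is the only place in which the spread is used.

Having no cover property, we must find the almost equidistant sites ourselves, and the same sites must serve many Voronoi vertices at once.
For this we use two theorems of Matou\v{s}ek~\cite{Mpart,Mshallow}, a net in an anisotropic norm defined by the Voronoi vertices, and a rank-reduction argument.
The task resembles that of finding large complete bipartite subgraphs in incidence graphs~\cite{AS}, or large zero submatrices in nonnegative matrices of low rank~\cite{HMST}.
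Our grouping of tuples by their centroids is in the spirit of cap coverings~\cite{ELR}, and of Erickson's analysis of the Delaunay edges through a small pixel~\cite{E2}.


\section{Preliminary definitions}\label{sec:defs}

Sites in $\R^d$ are in general position if no $d+1$ of them lie on a hyperplane and no $d+2$ on a sphere.
For $d,n,\Delta\ge2$, let $T_d(n,\Delta)$ be the largest number of Delaunay simplices, of all dimensions, of a set of at most $n$ sites in general position with spread at most $\Delta$.
Let $T_d(\Delta)$ be the same maximum with no restriction on $n$.

We write $a\lesssim b$ if $a\le Cb$ for a factor $C$ that depends only on the dimension.
The constants hidden by $O(\cdot)$ in exponents are absolute.
We always assume that $\Delta$ is large in terms of the dimension, since otherwise our bounds are trivial.

\vspace*{0.15in}
\noindent
{\bf Facets as functions}.
The lifting $p\mapsto(p,|p|^2)$ turns Delaunay $d$-simplices into facets of a polytope of dimension $D=d+1$, so we prove the upper bound for polytopes.
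Throughout, $P$ is a subset of the unit ball of $\R^D$, $D\ge2$, whose elements, again called sites, are at mutual distance at least $1/\Delta$.
A facet of the convex hull of $P$ is \emph{simplicial} if it contains exactly $D$ sites.
We represent each such facet by one affine function $\ell$ that vanishes at its $D$ vertices and is positive at all other sites.
For a Delaunay simplex, $\ell$ is the power with respect to the circumsphere.

A \emph{family} $\F$ is a non-empty set of these functions, and a \emph{level} is a function $\tau:\F\to(0,\infty)$.
In an inequality such as $\ell(q)\le\tau$, the level is always evaluated at $\ell$.
The \emph{value of rank $a$} of $\ell$ on $X\subset P$ is the $\lceil a\rceil$-th smallest of the numbers $\ell(q)$, $q\in X$, counted with multiplicity.
Thus at least $a$ sites of $X$ have at most this value, and fewer than $a$ have a smaller one.
The norm $\|f\|$ of an affine function is the maximum of $|f|$ on the unit ball.

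\begin{definition}
A family $\F$ is \emph{$k$-flat at level $\tau$} if there is a linear space $U$ of affine functions, of dimension at most $k$, such that every $\ell\in\F$ is within distance $\tau(\ell)/8$ of $U$.
\end{definition}

\begin{definition}
A property can be obtained \emph{at cost $B$} if it holds for a subfamily $\F'\subset\F$ with $|\F|\lesssim B\,|\F'|$.
\end{definition}

After paying a cost we replace $\F$ by $\F'$.
The number of such replacements will be bounded in terms of $D$, so costs simply multiply.
Note that flatness, and any property required of each $\ell$ separately, survives all later replacements.


\section{Setup}\label{sec:setup}

Our first lemma is the subtraction argument described in the introduction.
It says that functions that are small on a common large set of sites lie close to a space of low dimension.
Let $C_1=2^{D+3}$.

\begin{lem}\label{lem:pack}
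Let $G\subset P$ have at least $\Delta^j$ sites, where $j\in\{0,\dots,D\}$.
There is a linear space $U$ of affine functions, of dimension $D-j$, such that every affine $f$ with $|f|\le g$ on $G$ is within distance $C_1\Delta g$ of $U$.
\end{lem}
\begin{proof}
Pick $q_0\in G$.
For $i=1,\dots,j$, let $q_i$ be a site of $G$ that is farthest from the affine hull of $q_0,\dots,q_{i-1}$, and let $a_i$ be its distance, so that $a_1\ge\dots\ge a_j$.
If $a_j<1/\Delta$, then $G$ lies within $1/\Delta$ of a flat of dimension at most $j-1$, and the packing property gives $|G|\lesssim\Delta^{j-1}$, a contradiction.
Hence every $a_i\ge1/\Delta$.

Choose orthonormal coordinates $\xi_1,\dots,\xi_D$, with origin $q_0$, in which each $q_i$ lies in the span of the first $i$ axes.
Then $|\xi_i(q_i)|=a_i$, and $|\xi_l(q_i)|\le a_l$ for $l<i$ by the choice of $q_l$.
Write $f=f(q_0)+\sum_l b_l\xi_l$.
Subtracting the values of $f$ at $q_i$ and $q_0$ gives
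\[ |b_i|\,a_i\le 2g+\sum_{l<i}|b_l|\,a_l . \]
By induction $|b_i|a_i\le2^ig$, and so $|b_i|\le2^i\Delta g$ for $i\le j$.
Let $U$ be spanned by $\xi_{j+1},\dots,\xi_D$.
Since $\|\xi_i\|\le2$, the distance from $f$ to $U$ is at most $g+2^{j+2}\Delta g\le C_1\Delta g$.
\end{proof}

Once a family is $k$-flat, the sites at which its members are small can be located at a cost whose exponent is about $k/2$, rather than $D/2$.
It will be important that several sets can be treated for essentially the price of one.

\begin{definition}
Fix $k\le D+1$ and $R\ge1$.
A triple $(Z,z,\tau)$, with $Z\subset P$ and $|Z|\le z$, is \emph{ready} if $\F$ is $k$-flat at level $\tau$ and, for every $\ell\in\F$, at most $z/R$ sites $q\in Z$ satisfy $\ell(q)<\tau$.
\end{definition}

\begin{lem}\label{lem:cut}
Let $(Z_i,z_i,\tau_i)$, $i=1,\dots,u$, be ready, where $u\le D+1$.
At cost $R^{(k+u)/2}$ we can find sets $Z_i'\subset Z_i$, with $|Z_i'|\le4uz_i/R$, such that for every $\ell$, the set $Z_i'$ contains all $q\in Z_i$ with $\ell(q)\le\tau_i/4$.
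\end{lem}
\begin{proof}
At constant cost, and after renumbering, $\tau_1$ is the smallest of the levels for every $\ell$.
Let $f_1,\dots,f_k$ span the space that witnesses flatness at level $\tau_1$.
For each $\ell$, choose $\ell'$ in this space with $\|\ell-\ell'\|\le\tau_1/8$.

Let $z=\max_iz_i$, and let $e_1,\dots,e_u$ be the standard basis of $\R^u$.
For each $i$ and each $q\in Z_i$, take $\lceil z/z_i\rceil$ copies of the point $(f_1(q),\dots,f_k(q),e_i)\in\R^{k+u}$.
There are at most $2uz$ points in all.
For a given $\ell$, the points with $\ell'(q)-\tau_i/2<0$ are those in an open halfspace.
They include all the points with $\ell(q)\le\tau_i/4$, and they all satisfy $\ell(q)<\tau_i$, so there are at most $2uz/R$ of them.
By Lemma~\ref{lem:containers} in the Appendix, at cost $R^{(k+u)/2}$ they lie, for every $\ell$, in the same set of at most $4uz/R$ points.
Let $Z_i'$ consist of the sites of $Z_i$ all of whose copies are in this set.
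\end{proof}

To apply Lemma~\ref{lem:pack} we need a single set $G$ for the whole family, while each $\ell$ is small on a set of its own.
The next two lemmas give two ways to find $G$.
The first is useful when each $\ell$ is small on a fairly large fraction of the sites.

\begin{lem}\label{lem:part}
Let $X\subset P$ and $K\ge1$, and let $h$ be a level such that every $\ell$ satisfies $\ell\le h$ on at least $|X|/K$ sites of $X$.
At cost $K$ we can find $G\subset X$, with $|G|\gtrsim|X|/K^D$, such that every $\ell$ satisfies $\ell\le h$ on $G$.
\end{lem}
\begin{proof}
The simplicial partition theorem~\cite{Mpart} states that, for an integer $2\le b<|X|$, the set $X$ can be divided into classes of between $b$ and $2b$ sites, each enclosed in a relatively open simplex, so that every hyperplane crosses $\lesssim(|X|/b)^{1-1/D}$ of the simplices.
Take $b=\lceil\kappa|X|/K^D\rceil$, with $\kappa>0$ small in terms of $D$, and use singleton classes if $b=1$.
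The classes crossed by any hyperplane then hold at most $|X|/(2K)$ sites.
For every $\ell$, the classes that lie entirely in $\{\ell\le h\}$ therefore hold at least $|X|/(2K)$ sites.
By averaging, some class $G$ is among them for at least a fraction $1/(2K)$ of the family.
\end{proof}

The second lemma tolerates a much smaller fraction, but needs an upper bound on the whole set.
It relies on the nonnegativity of the functions.

\begin{lem}\label{lem:sum}
Let $X\subset P$ with $|X|\le x$, let $H\ge1$, and let $r\le D$ be a positive integer.
Let $g$ be a level such that every $\ell$ satisfies $\ell\le Hg$ on $X$, and $\ell\le g$ on at least $y>0$ sites of $X$.
At cost $(x/y)^r$ we can find $G\subset X$, with $|G|\gtrsim yH^{-D/r}$, such that every $\ell$ satisfies $\ell\le2rg$ on $G$.
\end{lem}
\begin{proof}
Measure the distance between $a,b\in\R^D$ by $\max_{\ell\in\F}|\ell(a)-\ell(b)|/g(\ell)$.
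This distance comes from a seminorm, and the convex hull of $X$ has diameter at most $H$ in it.
The Voronoi regions of a $1/2$-net, with ties broken arbitrarily, divide the hull into $M\lesssim H^D$ regions of diameter at most $1$.
Assign each tuple in $X^r$ to the region of its centroid.
Call a tuple popular if its region receives at least $y^r/(2M)$ tuples.

At most $y^r/2$ tuples are not popular.
Hence every $\ell$ satisfies $\ell\le g$ on all the entries of at least $y^r/2$ popular tuples, and some popular tuple $(p_1,\dots,p_r)$ has this property for at least a fraction $(y/x)^r/2$ of the family.
Keep these functions, and let $G$ be the set of all entries of all tuples assigned to the same region as $(p_1,\dots,p_r)$.
Then $|G|^r\ge y^r/(2M)$.
If $(q_1,\dots,q_r)$ is one of these tuples then, since $\ell\ge0$ on $P$,
\[ \ell(q_i)\le r\,\ell\Big(\frac{q_1+\dots+q_r}{r}\Big)\le r\,\ell\Big(\frac{p_1+\dots+p_r}{r}\Big)+rg\le2rg. \qedhere \]
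\end{proof}


\section{Delaunay triangulations of bounded spread}\label{sec:main}

This section proves the two bounds, which are stated in Theorems~\ref{thm:lower} and~\ref{thm:upper}.
Both reflect the same balance.
A separated set of $\Delta^c$ sites takes up $c$ dimensions, and the remaining $d-c$ dimensions allow about $(d-c)/2$ vertices of a simplex to be chosen independently.
Adding up over $c$ suggests the exponent
\[ \int_0^s\frac{d-c}{2}\,dc=s\Big(\frac d2-\frac s4\Big) \]
of $\Delta$, which the proofs confirm to leading order.

\subsection{Lower bound}\label{sec:lower}

We build a weighted point set two dimensions at a time.
Each step adds a full-dimensional grid, any point of which can be joined to any of the faces built so far.
Given weights $\omega:Q\to[0,\infty)$, call $\sigma\subset Q$ a \emph{lower simplex} if it is affinely independent, and there is an affine function $f$ with $f=\omega$ on $\sigma$ and $f<\omega$ on $Q\setminus\sigma$.
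For $e=3$, the count below matches that of Erickson's regular triangulation in~\cite{E2}.

\begin{lem}\label{lem:lower}
Let $N,n\ge1$ and $e\ge0$ be integers.
There is a weighted set $Q\subset[0,3N]^e$ of at most $(e+1)n$ points, at mutual distance at least $1/2$, whose number of lower simplices is at least
\[ \prod_{0\le j\le e/2}\min\{n,N^{e-2j}\}. \]
\end{lem}
\begin{proof}
For $e=0$ take one point.
For $e=1$ take the integers $1,\dots,\min\{n,N\}$, with weights $\omega(q)=q^2$, so that every point is a lower simplex.

For $e\ge2$, let $a,b$ be the last two coordinates, and place the set for $e-2$, with its weights, in the subspace $a=b=0$.
Take $\min\{n,N^e\}$ points of the grid $\{N+1,\dots,2N\}^e$, and move each by less than $1/4$ so that the ratio $\rho=a/b$ takes distinct values on them.
Add these points, with weights $\omega=Mb\rho^2$, where $M$ is a large number.

Let $\sigma$ be an old lower simplex, and extend its function $f$ so that it does not depend on $a,b$.
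For a new point $p$, consider the affine function
\[ f'=f+M\big(2\rho(p)\,a-\rho(p)^2\,b\big)-\frac{f(p)}{b(p)}\,b . \]
It agrees with $f$ on the old points.
At a new point $q$,
\[ \omega(q)-f'(q)=M\,b(q)\big(\rho(q)-\rho(p)\big)^2-f(q)+\frac{f(p)}{b(p)}\,b(q). \]
This vanishes for $q=p$.
Since there are finitely many choices of $\sigma,p,q$, it is positive for all $q\ne p$ once $M$ is large enough.
Finally, $b(p)\ne0$, so $\sigma\cup\{p\}$ is affinely independent, and is a lower simplex.
\end{proof}

\begin{thm}\label{thm:lower}
If $n=\Delta^s$ with $0<s\le d$, then $T_d(n,\Delta)\gtrsim n^{d/2-s/4-1/2}$.
Moreover, $T_d(\Delta)\gtrsim\Delta^{\lfloor d^2/4\rfloor}$.
\end{thm}
\begin{proof}
We may assume $n\ge d$.
Apply Lemma~\ref{lem:lower} with $e=d-1$, with $\lfloor n/d\rfloor$ in place of $n$, and with $N=\lfloor\kappa\Delta\rfloor$, where $\kappa>0$ is small in terms of $d$.
Scale the weights and the functions $f$ by a common positive factor, so that all are smaller than $1$ on $[0,3N]^e$, and take the sites $(q,\omega(q))\in\R^d$.
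Their spread is less than $\Delta$.
Each lower simplex gives an affinely independent set of sites that lies on a hyperplane with all other sites strictly above.
This property survives a small perturbation into general position.
The resulting faces of the convex hull are Delaunay simplices, and so
\[ T_d(n,\Delta)\gtrsim\Delta^E,\qquad E=\sum_{0\le j\le(d-1)/2}\min\{s,\,d-1-2j\}. \]
For $s=d$ we have $E=\lfloor d^2/4\rfloor$.
In general, $t\mapsto\min\{s,t\}$ is concave, so its value at $d-1-2j$ is at least its average over $[d-2-2j,\,d-2j]$.
Those of these intervals that lie in $[0,d]$ cover $[1,d]$.
Therefore
\[ E\ge\frac12\int_1^d\min\{s,t\}\,dt\ge\frac{sd}{2}-\frac{s^2}{4}-\frac s2. \qedhere \]
\end{proof}

Note that the set for $s=d$ can be made dense.
Adding the integer points of $[0,3N]^{d-1}\times[2,3N]$ before the perturbation destroys none of the faces that we counted.

\subsection{Upper bound}\label{sec:upper}

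Call $S\subset P$ a \emph{container} for $\F$ if it includes the vertices of every facet in $\F$.
We start with $S=P$, and shrink the container until the Upper Bound Theorem can be applied to it with little loss.
When $|S|=\Delta^c$, we would like to do this by Lemma~\ref{lem:cut}, with $k$ close to $D-c$.

The obstacle is the factor $\Delta$ in Lemma~\ref{lem:pack}: the functions must be much smaller on $G$ than the level at which we cut.
Such low sites may be too scarce for Lemma~\ref{lem:part}, and the upper bound that Lemma~\ref{lem:sum} needs may fail.
The next lemma provides a way out.
In its application, $Y(\ell)$ is a set of very low sites, and $L(\ell)$ is a set on which $\ell$ is bounded.
Outcome (i) will allow a cut, (ii) concentrates the very low sites without a cut, (iii) allows Lemma~\ref{lem:sum}, and (iv) lowers the rank of a matrix.

\begin{lem}\label{lem:four}
Let $R\ge1$ and $|X|\le x$, and let $\emptyset\ne Y(\ell)\subset L(\ell)\subset X$ for every $\ell\in\F$.
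At cost $R^5$ we can find a subfamily $\F'$ and a set $X'\subset X$ such that either
\begin{enumerate}
\item[(i)] for every $\ell\in\F'$, the set $X'$ contains at least half of $Y(\ell)$, and at most $x/R$ sites of $L(\ell)$;
\end{enumerate}
or $X'$ contains at least a fraction $1/(128R)$ of $Y(\ell)$ for every $\ell\in\F'$, and one of the following holds:
\begin{enumerate}
\item[(ii)] $|X'|\le20x/R^2$;
\item[(iii)] $X'\subset L(\ell)$ for every $\ell\in\F'$;
\item[(iv)] $X'=L(\ell^*)$ for some $\ell^*\in\F$, and some $q^*\in X\setminus L(\ell^*)$ lies in $L(\ell)$ for every $\ell\in\F'$.
\end{enumerate}
\end{lem}
\begin{proof}
At cost $R^2$, pass to a family $\F_1$ in which the numbers $|L(\ell)|$ differ by at most $x/R^2$.
Call a site of $X$ rare if it lies in $L(\ell)$ for at most a fraction $1/(4R)$ of $\F_1$.
By Markov's inequality, for at least $3/4$ of $\F_1$ the set $L(\ell)$ has at most $x/R$ rare sites.
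If, for at least half of $\F_1$, at least half of $Y(\ell)$ is rare, then (i) holds with $X'$ the set of rare sites.

Otherwise, for independent random $\ell,\ell_0\in\F_1$, the expected fraction of $Y(\ell)$ that lies in $L(\ell_0)$ is at least $1/(16R)$.
We can thus fix $L_0=L(\ell_0)$ and, at cost $R$, pass to a family $\F_2$ in which $L_0$ contains at least a fraction $1/(32R)$ of every $Y(\ell)$.
If $|L(\ell)\setminus L_0|\ge x/R^2$ for at least half of $\F_2$, then some $q^*\notin L_0$ lies in $L(\ell)$ for at least a fraction $1/(2R^2)$ of $\F_2$, and (iv) holds with $\ell^*=\ell_0$.

Otherwise, let $\F_3$ consist of the members of $\F_2$ with $|L(\ell)\setminus L_0|<x/R^2$.
By the choice of $\F_1$, they satisfy $|L_0\setminus L(\ell)|\le2x/R^2$.
Let $L_1$ be the set of sites of $L_0$ that lie in $L(\ell)$ for at least $9/10$ of $\F_3$.
Double counting gives $|L_0\setminus L_1|\le20x/R^2$.
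If $L_0\setminus L_1$ contains at least a fraction $1/(64R)$ of $Y(\ell)$ for at least $1/10$ of $\F_3$, then (ii) holds.

Otherwise there is a family $\F_4$, comprising at least $9/10$ of $\F_3$, in which $L_1$ contains at least a fraction $1/(64R)$ of every $Y(\ell)$.
For $\ell'\in\F_3$, let $\mu(\ell')$ be the average, over $\ell\in\F_4$, of the fraction of $Y(\ell)\cap L_1$ that lies outside $L(\ell')$.
The mean of $\mu$ over $\F_3$ is at most $1/10$.
Hence $\F_5=\{\ell'\in\F_4:\mu(\ell')\le3/10\}$ comprises at least $2/3-1/10$ of $\F_3$.
If $L_1\subset L(\ell')$ for every $\ell'\in\F_5$, then (iii) holds with $X'=L_1$.

If not, choose $\ell^*\in\F_5$ and $q^*\in L_1\setminus L(\ell^*)$.
For at least $2/5$ of $\F_4$, and so for at least $9/25$ of $\F_3$, the set $L(\ell^*)$ contains at least half of $Y(\ell)\cap L_1$.
Discarding the functions with $q^*\notin L(\ell)$, which form at most $1/10$ of $\F_3$, gives (iv).
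\end{proof}

The set $X'$ may miss vertices of the facets, so Lemma~\ref{lem:four} cannot be applied to the container itself.
We apply it instead to a few auxiliary sets, called scouts, which run ahead of the container and establish flatness at the levels that it will need.
The scouts and the container share each application of Lemma~\ref{lem:cut}, so that the exponent $k/2$ is paid only once.
Let $w=\lceil D^{1/6}\rceil\ge2$.

\begin{lem}\label{lem:shrink}
Let $\F$ have a container $S$ of size $\Delta^c$, where $4w^5\le c\le D$.
For some $c'\le c-1$, we can obtain a container of size $\Delta^{c'}$ at cost
\[ \Delta^{(c-c')\left((D-c)/2+O(w^5)\right)}. \]
\end{lem}
\begin{proof}
Set
\[ j=\lfloor c\rfloor-4w^5,\qquad k=D-j+1,\qquad m=(D+2)w^3,\qquad R=\Delta^{1/(wm)}. \]
Since $R$ is a fixed power of $\Delta$, it exceeds any given function of $D$.
The procedure has $w+1$ \emph{stages}, each stage has $w^2$ \emph{phases}, and each phase has $m$ \emph{rounds}.
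A factor $R$ per round amounts to $\Delta^{1/w}$ per phase, and to $\Delta^w$ per stage.

For $i=1,\dots,w$, let $\eta_i(\ell)$ be the value of rank $\Delta^{c-iw}$ of $\ell$ on $S$.
It is positive, because $\ell$ vanishes at only $D$ sites.
The task of scout $i$ is to make the family $k$-flat at level $\eta_i$, after which it \emph{retires}.
For this scout, the \emph{targets} of $\ell$ are the sites with $\ell\le\eta_i$.
The scout keeps a set $X\subset S$ and numbers $x,y$ such that $|X|\le x\le|S|$, and every $\ell$ has at least $y$ targets in $X$.
Initially $X=S$, $x=\Delta^c$ and $y=\Delta^{c-iw}$.
We will check below that, until it retires,
\begin{equation}\label{eq:size}
x\ge y\ge\Delta^{c-3w^2}.
\end{equation}

\smallskip\noindent
\emph{Opening a phase.}
Each active scout $i$ in turn does the following.
It adds sites of $S$ to $X$ until $|X|=\lfloor x\rfloor$, and defines $h(\ell)$ to be the value of rank $x\Delta^{-2/w}$ of $\ell$ on $X$.
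Lemma~\ref{lem:part}, with $K=\Delta^{2/w}$, gives a set $G$ on which $0\le\ell\le h$.
By~(\ref{eq:size}) and $D\le w^6$, we have $|G|\gtrsim\Delta^{c-3w^2-2w^5}$, so $|G|\ge\Delta^j$.
By Lemma~\ref{lem:pack}, every $\ell$ is within $C_1\Delta h$ of a fixed space $U$ of dimension $k-1$.
At cost $2$, one of the following two cases holds for all $\ell$.

In the first case, $h\le\Delta^2\eta_i$.
Then $\ell\in U+\eta_i(\ell)f_\ell$ for an affine $f_\ell$ with $\|f_\ell\|\le C_1\Delta^3$.
At cost $\Delta^{3(D+1)}$, all the $f_\ell$ are within $1/8$ of a single function $f$.
The space $U+\R f$ shows that the family is $k$-flat at level $\eta_i$, and the scout retires.

In the second case, $\eta_i<h/\Delta^2$.
The family is $k$-flat at level $\theta=8C_1\Delta h$.
The scout sets a counter $t=0$, and forms the matrix $A(\ell,q)=\ell(q)/\theta(\ell)$ on $\F\times X$.
During the phase it maintains
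\begin{equation}\label{eq:rank}
\operatorname{rank}A\le D+1-t,\qquad \big|A(\ell,q)-\ell(q)/\theta(\ell)\big|\le2^t-1
\end{equation}
on the current $\F\times X$.
In particular $t\le D+1$, and the set $L(\ell)=\{q\in X:|A(\ell,q)|\le2^t\}$ satisfies
\begin{equation}\label{eq:low}
\{q\in X:\ell(q)\le\theta\}\ \subset\ L(\ell)\ \subset\ \{q\in X:\ell(q)\le2^{D+2}\theta\}.
\end{equation}

\smallskip\noindent
\emph{A round.}
The active scouts act in turn, and each may submit a ready triple.
A scout that has not yet met outcome (iii) in this phase applies Lemma~\ref{lem:four}, with $Y(\ell)$ the set of targets of $\ell$ in $X$.
By~(\ref{eq:low}), $Y(\ell)\subset L(\ell)$.
It replaces $X$ by $X'$, and divides $y$ by $2$ in outcome (i), and by $128R$ in the others.
It then continues according to the outcome.

\begin{enumerate}
\item[(i)] By~(\ref{eq:low}), the triple $(X,x,\theta)$ is ready, and the scout submits it.

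\item[(ii)] The scout replaces $x$ by $20x/R^2$, and submits nothing in this round.

\item[(iii)] By~(\ref{eq:low}), Lemma~\ref{lem:sum} applies with $g=h/\Delta^2$, $H=2^{D+5}C_1\Delta^3$ and $r=w$.
It gives a set $G$ on which $0\le\ell\le2wh/\Delta^2$.
Since $|G|\gtrsim\Delta^{c-3w^2-3w^5}$ and $3w^2<w^5$, we have $|G|\ge\Delta^j$.
As $2wC_1/\Delta\le1/8$, Lemma~\ref{lem:pack} shows that the family is $k$-flat at level $h$.

In this round, and in all remaining rounds of the phase, the scout submits its current $(X,x,h)$.
To see that this triple is ready, let $x_0$ be the value of $x$ at the opening of the phase.
Since then $X$ has only shrunk, so fewer than $x_0\Delta^{-2/w}=x_0R^{-2m}$ of its sites have $\ell<h$.
No round divides $x$ by more than $R^2$, so this number is at most $x/R$.

\item[(iv)] The scout pivots $A$ on the entry $(\ell^*,q^*)$, restricts the result to the new $\F\times X$, and increases $t$ by one.
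Lemma~\ref{lem:pivot} in the Appendix, with $\lambda$ equal to the old value of $2^t$, shows that~(\ref{eq:rank}) is preserved.
The scout then applies Lemma~\ref{lem:four} again, within the same round.
By~(\ref{eq:rank}), this outcome occurs at most $D+1$ times in a phase.
\end{enumerate}

We also keep a container $Z\subset S$ with a bound $z\ge|Z|$, initially $Z=S$ and $z=\Delta^c$.
It is idle in the first stage.
In each round of stage $i+1$, where $1\le i\le w$, it submits $(Z,z,\eta_i)$.
We check below that this triple is ready.

The round ends with one application of Lemma~\ref{lem:cut} to the $u\le w+1$ submitted triples, if there are any.
Each submitted set is replaced by the resulting subset, and its bound $x$ or $z$ is multiplied by $4u/R$.
No scout loses a target in this step, because $\eta_i\le h/4\le\theta/4$.
The set $Z$ remains a container, because $\ell$ vanishes at its vertices.

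\smallskip\noindent
\emph{The scouts retire in time.}
Consider scout $i$ during the first $i$ stages, which contain at most $w^3$ phases.
Outcomes (iii) and (iv) occur at most $(D+2)w^3=m$ times in all, so together they divide $y$ by a factor $\lesssim R^m=\Delta^{1/w}$.
Apart from these, and up to constant factors, each round divides $x/y$ by $R$, and divides $y$ by at most $R$.
Hence, when $\nu\le iw^2m$ rounds have been completed,
\begin{equation}\label{eq:ratio}
x/y\lesssim\Delta^{iw+1/w}R^{-\nu},\qquad y\gtrsim\Delta^{c-iw-1/w}R^{-\nu}\ge\Delta^{c-2w^2-1/w}.
\end{equation}
This gives~(\ref{eq:size}).
If the scout is still active at the end of stage $i$, then $x/y\lesssim\Delta^{1/w}$, and so $y\ge x\Delta^{-2/w}$.
At the opening of the next phase it therefore finds $h\le\eta_i$, and retires.

Thus the family is $k$-flat at level $\eta_i$ in every round of stage $i+1$.
Before such a round the container has been cut fewer than $iw^2m$ times, so $z/R\ge\Delta^{c-iw}$.
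Fewer than $\Delta^{c-iw}$ sites of $S$ have $\ell<\eta_i$, and so $(Z,z,\eta_i)$ is indeed ready.
At the end $|Z|\lesssim\Delta^{c-w^2}$.
Writing $|Z|=\Delta^{c'}$, we get $c-c'\ge w^2-1$.

\smallskip\noindent
\emph{The cost.}
There are $w$ scouts, each active for $O(w^3)$ phases.
In one phase, a scout pays $\Delta^{2/w}$ for Lemma~\ref{lem:part}, at most $R^{5(m+D+1)}\le\Delta^{10/w}$ for Lemma~\ref{lem:four} and, by~(\ref{eq:ratio}), $\Delta^{O(w^3)}$ for Lemma~\ref{lem:sum}.
It pays $\Delta^{O(w^6)}$ once, on retiring.
These costs multiply to $\Delta^{O(w^7)}$.
The applications of Lemma~\ref{lem:cut} together cost at most $\Delta^{(w+1)w(k+w+1)/2}$.
Since $k=D-c+O(w^5)$ and $D\le w^6$, the exponent of the total cost is at most
\[ w^2\,\frac{D-c}{2}+O(w^7)\ \le\ (w^2-1)\Big(\frac{D-c}{2}+O(w^5)\Big), \]
and the lemma follows from $c-c'\ge w^2-1$.
\end{proof}

Repeating this step gives the upper bound.

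\begin{thm}\label{thm:upper}
If $|P|\le\Delta^s$ with $0<s\le D$, then the number of simplicial facets of the convex hull of $P$ is
\[ \lesssim\Delta^{s\left(D/2-s/4+O(D^{5/6})\right)}. \]
Consequently, if $n=\Delta^s$ with $0<s\le d$, then $T_d(n,\Delta)\lesssim n^{d/2-s/4+O(d^{5/6})}$.
Moreover, $T_d(\Delta)\lesssim\Delta^{d^2/4+O(d^{11/6})}$.
\end{thm}
\begin{proof}
Start with the family of all simplicial facets and the container $P$, and apply Lemma~\ref{lem:shrink} as long as the container has at least $\Delta^{4w^5}$ sites.
This takes at most $D$ steps.
Let $\phi(\gamma)=(D-\gamma)/2+Cw^5$, where $C$ is a large absolute constant.
Since $\phi$ is decreasing, a step from size $\Delta^c$ to size $\Delta^{c'}$ has a cost whose exponent is at most $\int_{c'}^c\phi$.

The last container has size $\Delta^c$ with $c<4w^5$.
Unless only one function remains, the remaining functions define distinct facets of its convex hull.
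By the Upper Bound Theorem~\cite{McM}, their number is $\lesssim\Delta^{cD/2}$, and $cD/2\le\int_0^c\phi$.
The exponent of $\Delta$ in the resulting bound on the original family is therefore at most
\[ \int_0^s\phi=s\Big(\frac D2-\frac s4+Cw^5\Big). \]

Now take at most $n=\Delta^s$ sites of spread at most $\Delta$, in general position in $\R^d$.
We may assume that there are at least $d+2$ of them.
Scale them to diameter $1/2$, with one site at the origin.
The lifted sites $(p,|p|^2)$ lie in the unit ball of $\R^{d+1}$, at mutual distance at least $1/(2\Delta)$.
Each Delaunay $d$-simplex gives a simplicial facet, and every other Delaunay simplex is a face of one of these.
The bound on $T_d(n,\Delta)$ follows from the first part, with $D=d+1$ and with $2\Delta$ in place of $\Delta$.
Finally, a set of spread $\Delta$ has at most $(3\Delta)^d$ sites, so $T_d(\Delta)\le T_d\big((3\Delta)^d,3\Delta\big)$.
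\end{proof}

Note that the shape of the paraboloid played no role.
Any lifting can be scaled vertically to fit in the unit ball, so the same bounds hold for regular triangulations, however large the weights.


\section{Conclusion}

Theorems~\ref{thm:lower} and~\ref{thm:upper} together show that the worst-case size of a Delaunay triangulation of $n=\Delta^s$ sites with spread $\Delta$ is $n^{d/2-s/4+o(d)}$.
This interpolates between the Upper Bound Theorem, for small $s$, and its square root, for dense sets.
The lower bound counts only faces of the convex hull, and the upper bound applies to any polytope with separated vertices in general position.
The same formula therefore describes convex hulls and regular triangulations.

The exact exponent for a given dimension remains open.
The error $O(d^{11/6})$ in the exponent of $T_d(\Delta)$ comes from the search for common low sites, and we have no reason to think that it is sharp.
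For Delaunay triangulations the exponent $\lfloor d^2/4\rfloor$ is not exact either, since the true value for $d=3$ is $3$~\cite{E2}.
For convex hulls we know of no better construction, and it would be interesting to decide whether $O(\Delta^{\lfloor d^2/4\rfloor})$ is the correct bound.


\section*{Appendix}

We collect two standard facts that were needed in Lemmas~\ref{lem:cut} and~\ref{lem:shrink}.
The first is the primal form of the shallow cutting lemma~\cite{Mshallow}, which states the following.
Given $n$ hyperplanes in general position in $\R^k$ and $1\le R\le n$, the points with at most $n/R$ hyperplanes below them can be covered by at most $C_kR^{\lfloor k/2\rfloor}$ possibly unbounded simplices, the interior of each being crossed by at most $n/R$ hyperplanes.

\begin{lem}\label{lem:containers}
Let $V$ be a multiset of at most $n$ points in $\R^k$, and let $R\ge1$.
There are $\lesssim R^{k/2}$ subsets of $V$, each of size at most $2n/R$, with the following property.
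If an open halfspace contains at most $n/R$ points of $V$, then these points all lie in one of the subsets.
\end{lem}
\begin{proof}
The claim is trivial if $|V|\le n/R$ or $n/R<1$.
Otherwise, replacing $R$ by $R|V|/n$, we may assume that $|V|=n\ge R$.
For each of the finitely many subsets cut out by such halfspaces, choose a defining halfspace whose boundary is non-vertical and avoids $V$.
Perturb $V$ into general position without changing these subsets.

By symmetry it suffices to treat lower halfspaces.
Under duality, each becomes a point that lies on none of the dual hyperplanes, and above at most $n/R$ of them.
For each simplex of a shallow cutting that contains such a point, take the hyperplanes that cross its interior, together with those that pass below its interior.
There are at most $n/R$ of each kind, and they include all the hyperplanes below any point of the simplex.
\end{proof}

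\begin{lem}\label{lem:pivot}
Let $A$ be a real matrix with $|A(\ell^*,q^*)|>\lambda>0$, and define its pivot on this entry by
\[ A'(\ell,q)=A(\ell,q)-\frac{A(\ell,q^*)\,A(\ell^*,q)}{A(\ell^*,q^*)}. \]
Then $\operatorname{rank}A'<\operatorname{rank}A$.
Moreover, $|A'(\ell,q)-A(\ell,q)|\le\lambda$ whenever $|A(\ell,q^*)|\le\lambda$ and $|A(\ell^*,q)|\le\lambda$.
\end{lem}
\begin{proof}
The rows of $A'$ lie in the row space of $A$ and vanish in column $q^*$, while row $\ell^*$ of $A$ does not vanish there.
They therefore span a proper subspace.
Under the stated conditions, the subtracted term has absolute value at most $\lambda^2/\lambda$.
\end{proof}

\end{document}
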